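\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Sm}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathbf V}
\newcommand{\tL}{\widetilde L}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{The cubic matrix Szeg\H{o} equation on $H^p$:\\ the optimal range and uniqueness of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the flow of the cubic matrix Szeg\H{o} equation extends continuously to the Hardy space $H^p$ for every $1<p<\infty$, and to the larger space of Cauchy transforms of integrable functions. The norm of a solution stays comparable to that of its datum, uniformly in time and in the size of the matrices. There is no continuous extension to $H^p$ for $p\le1$. We also prove that every weak solution which is locally in $L^3$ in space and time is a trajectory of this flow.
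\end{abstract}

\section{Introduction}

For a matrix function $\Phi$ on the unit circle $\T$, put
\[
\|\Phi\|_p=\Big(\int_\T\tr(\Phi^*\Phi)^{p/2}\Big)^{1/p},\qquad 0<p<\infty,
\]
and let $\|\Phi\|_\infty$ be the essential supremum of its operator norm. Integrals over $\T$ are normalized. The corresponding Lebesgue and Hardy spaces of $m\times n$ matrix functions are denoted by $L^p_{m\times n}$ and $H^p_{m\times n}$, and $\PP$ is the projection that removes the negative Fourier coefficients. This paper concerns the cubic matrix Szeg\H{o} equation
\begin{equation}\label{eq}
i\partial_tU=\PP(UU^*U),\qquad U(t,z)\in\C^{n\times n},\quad (t,z)\in\R\times\T .
\end{equation}
Its smooth solutions conserve the mass $\|U\|_2^2$ and the energy $\frac14\|U\|_4^4$.

The scalar equation is due to G\'erard and Grellier, who found its Lax pairs and solved it explicitly in terms of Hankel operators \cite{GG10,GG12,GG15,GG17}. G\'erard and Koch \cite{GK} proved that it is well posed on $\mathrm{BMOA}$ and ill posed on $H^\infty$. G\'erard and Pushnitski \cite{GP23} extended the flow continuously to $H^2$, showed that the extension preserves $H^4$, and ruled out continuous extensions to Sobolev spaces of negative order. For matrices, Sun \cite{Sun} obtained the regular flow, the Lax pairs and an explicit formula. Gu, Li and Ma \cite[Theorem 1.1]{GLM} recently extended this flow to $H^2_{n\times n}$, with conservation of mass and energy.

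The exponents $2$ and $4$ are special, because the corresponding norms are conserved. The exponent $2$ also looks like a barrier: below it, even the constant functions leave the domain of the Hankel operator. Moreover, a flow constructed by continuity does not by itself exclude other solutions of \eqref{eq}.

\medskip\noindent\textbf{Main question.} \emph{For which $p$ does the flow act continuously on $H^p_{n\times n}$, and does it account for all solutions of \eqref{eq}?}
\medskip

To state the answer, set
\[
X^p=H^p_{n\times n}\quad(1<p<\infty),\qquad X^1=\PP L^1_{n\times n},\quad
\|U\|_{X^1}=\inf_{\PP\Phi=U}\|\Phi\|_1 .
\]
Thus $X^1$ is the Banach space of Cauchy transforms of integrable functions, regarded as holomorphic functions in the disk. It strictly contains $H^1_{n\times n}$. The space $\Sm=C^\infty\cap H^2_{n\times n}$ is dense in every $X^p$, and by \cite{Sun} equation \eqref{eq} defines a global flow $\W(t)$ on $\Sm$.

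A \emph{weak solution} on an open interval $\mathcal I$ is a function $U\in L^3_{\rm loc}(\mathcal I;H^3_{n\times n})$ satisfying \eqref{eq} in the sense of distributions. The exponent $3$ says exactly that $UU^*U$ is locally integrable. After a change on a null set of times, which we always make, $U$ is locally absolutely continuous with values in $X^1$.

\begin{theorem}[Main Result]\label{main}
Let $1\le p<\infty$.

\textup{(i)} The map $(t,U)\mapsto\W(t)U$ has a unique continuous extension $\R\times X^p\to X^p$. It is a one-parameter group, and it is the restriction of the extension to $X^1$.

\textup{(ii)} There is a constant $C_p$, independent of $n$, such that
\[
C_p^{-1}\|U\|_{X^p}\le\|\W(t)U\|_{X^p}\le C_p\|U\|_{X^p},\qquad t\in\R,\ U\in X^p .
\]
For $p=2$ and $p=4$ the norm is conserved.

\textup{(iii)} If $U_0\in H^3_{n\times n}$, then $\W(t)U_0$ is a weak solution. Conversely, every weak solution satisfies $U(t_1)=\W(t_1-t_0)U(t_0)$ for all $t_0,t_1\in\mathcal I$.

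\textup{(iv)} Let $n=1$ and $t\ne0$. Then $\W(t)u\notin H^1$ for all $u$ in a dense $G_\delta$ subset of $H^1$. For $0<q<1$, not even the function $u\mapsto(\W(t)u)(0)$ extends continuously from $\Sm$ to $H^q$.
\end{theorem}

\begin{remark}
Scalar solutions $u$ give matrix solutions $uI$. Hence, for every $n$ and $0<p<\infty$, \emph{the flow extends continuously to $H^p_{n\times n}$ if and only if $p>1$}. The remaining endpoint $p=\infty$ is the ill-posed case of \cite{GK}. The main theorem of \cite{GLM} is contained in the cases $p=2,4$ of (i) and (ii). To our knowledge, the other cases of (i) and (ii), as well as (iii) and (iv), are new even for $n=1$.
\end{remark}

\begin{remark}
Parts (i)--(iii) hold for rectangular matrices as well. As in \cite{GLM}, one adds zero rows or columns; this changes neither the norms nor the equation.
\end{remark}

The proof starts from a factorization of the resolvent of $\Gamma_U\Gamma_U^*$, where $\Gamma_U$ is the Hankel operator, into Toeplitz operators with contractive symbols. It shows that the resolvent sends polynomials to bounded functions, with bounds independent of $U$. This fact is used three times. It defines the Lax operator for all $U\in X^1$, without the domain theory of \cite{GP23,GLM}. It shows that the $p$-th moment of a conserved spectral measure is equivalent to $\|U\|_{X^p}^p$. Finally, it supplies bounded test functions, with which the Lax equations can be verified for weak solutions.

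Several ingredients are borrowed. The factorization is a formula of Gohberg--Semencul type (see \cite{KS}), and related identities occur in the inversion of the nonlinear Fourier transform \cite{AMT,ABOT}. The conserved measure encodes the conservation laws of \cite{GG10}. The use of the Wold decomposition and of trace class scattering to obtain strong convergence is due to G\'erard and Pushnitski \cite{GP23}; see also \cite{GLM,GL,GP26}. Their trace class perturbation requires $U\in H^2$, so we localize in the spectral parameter and use Pearson's argument \cite{Pearson}.

Section \ref{frame} states the auxiliary theorems, and Section \ref{proofmain} deduces Theorem \ref{main} from them. They are proved in Sections \ref{secres}--\ref{secnorm}. The appendix derives the consequences of the Lax pairs that we need.

\section{Operator-theoretic framework}\label{frame}

\subsection{Hardy spaces and Hankel operators}

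We use H\"older's inequality and complex interpolation for the norms $\|\cdot\|_p$, and the boundedness of $\PP$ for $1<p<\infty$. These hold with constants independent of the size of the matrices \cite{PX}. The letter $C_p$ denotes constants depending only on $p$.

Let $\HH=H^2_{n\times1}$, and let $S$ be multiplication by $z$. Operators on $\HH$ act on matrix functions column by column. We also regard $F\in H^2_{n\times m}$ as an operator $\C^m\to\HH$, with adjoint $F^\dagger f=\int_\T F^*f$. The constant identity matrix is denoted by $\one$, so that $I-SS^*=\one\one^\dagger$. Put $Jf(z)=f(\bar z)$, $\Phi^\#(z)=\Phi(\bar z)^*$ and $T_\Phi f=\PP(\Phi f)$. The maps $U\mapsto U^\#$ and $U\mapsto S^*U$ do not increase the $X^1$ norm.

For $U\in\Sm$, the Hankel operator $\Gamma_Uf=\PP(UJf)$ is compact on $\HH$, and
\[
\Gamma_U\one=U,\qquad\Gamma_U^*=\Gamma_{U^\#},\qquad \Gamma_US=S^*\Gamma_U=\Gamma_{S^*U}.
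\]
Define
\[
L_U=\Gamma_U\Gamma_U^*,\qquad
D_U=\begin{pmatrix}0&\Gamma_U\\ \Gamma_U^*&0\end{pmatrix},\qquad
G_\kappa(U)=(I+iD_U/\kappa)^{-1}\quad(\kappa\in\R\setminus\{0\}).
\]
In the notation of \cite{Sun,GLM}, $L_U=H_U^{(r)}H_U^{(l)}$. We abbreviate $L=L_U$, $\tL=L_{S^*U}$ and $T=T_{UU^*}$. Then
\begin{equation}\label{alg}
\tL=S^*LS=L-UU^\dagger,\qquad T\one=L\one,\qquad TS-ST=LS-S\tL .
\end{equation}
The last identity holds because its two sides equal $\one\one^\dagger TS$ and $\one\one^\dagger LS$.

For $U=\PP\Phi\in X^1$ and bounded $f=(f_1,f_2)$, $g=(g_1,g_2)$ in $\HH\oplus\HH$, let
\[
\mathfrak d(U;f,g)=\int_\T\big(g_1^*\Phi Jf_2+g_2^*\Phi^\#Jf_1\big).
\]
This does not depend on the choice of $\Phi$, is real-linear in $U$, and equals $\langle D_Uf,g\rangle$ when $U\in\Sm$. Moreover,
\begin{equation}\label{form}
|\mathfrak d(U;f,g)|\le2\|U\|_{X^1}\|f\|_\infty\|g\|_\infty .
\end{equation}

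\subsection{Hankel operators with symbols in $X^1$}

\begin{theorem}[Proof in Section \ref{secres}]\label{ext}
The map $U\mapsto D_U$ extends to a map from $X^1$ to the self-adjoint operators on $\HH\oplus\HH$ which is continuous in the strong resolvent sense. One has $D_U^2=L_U\oplus L_{U^\#}$, which defines $L_U\ge0$ for $U\in X^1$. For each polynomial $f$ there is $C_f$, independent of $U$ and $\kappa$, such that
\begin{equation}\label{sup}
\|G_\kappa(U)f\|_\infty\le C_f .
\end{equation}
\end{theorem}

For $U\in X^1$ and $\kappa>0$ put
\begin{gather*}
R_\kappa=(I+L/\kappa^2)^{-1},\qquad \tR_\kappa=(I+\tL/\kappa^2)^{-1},\\
M_\kappa=\one^\dagger R_\kappa\one,\qquad B_\kappa=i(G_\kappa)_{12}\one,
\end{gather*}
where $(G_\kappa)_{12}$ is the upper right block. The upper left block of $G_\kappa$ is $R_\kappa$, and $\kappa B_\kappa=R_\kappa U$ if $U\in\Sm$. A prime indicates that $U$ has been replaced by $U^\#$. Since $R_\kappa$ is an injective positive contraction, the matrix $M_\kappa$ is invertible and $M_\kappa\le I$. So we may define
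\[
a_\kappa=R_\kappa\one M_\kappa^{-1/2},\qquad b_\kappa=B_\kappa(M_\kappa')^{-1/2},\qquad
\Theta_\kappa=\begin{pmatrix}a_\kappa& zb_\kappa\end{pmatrix}\in H^2_{n\times2n}.
\]
These functions and $B_\kappa$ depend continuously on $U\in X^1$ in the $H^2$ norm.

\begin{theorem}[Proof in Section \ref{secres}]\label{fact}
For $U\in X^1$ and $\kappa>0$,
\begin{gather}
R_\kappa-S\tR_\kappa S^*=a_\kappa a_\kappa^\dagger,\qquad \tR_\kappa-R_\kappa=b_\kappa b_\kappa^\dagger,\label{disp}\\
\Theta_\kappa\Theta_\kappa^*=I\ \text{ a.e. on }\T,\qquad R_\kappa f=\Theta_\kappa\PP(\Theta_\kappa^*f).\label{theta}
\end{gather}
In particular $\|B_\kappa\|_\infty\le1$. For $1<q<\infty$, the last formula defines an operator on $H^q_{n\times1}$ of norm at most $C_q$, which is strongly continuous in $U\in X^1$.
\end{theorem}

\subsection{The spectral measure and the $X^p$ norm}

Define measures on $[0,\infty)$ by
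\[
\int\varphi\,d\nu_U=\tr\big(\one^\dagger\varphi(L_U^{1/2})\one\big),\qquad \mu_U=\nu_U+\nu_{U^\#}.
\]
The measure $\mu_U$ has mass $2n$ and is weakly continuous in $U\in X^1$.

\begin{theorem}[Proof in Section \ref{secnorm}]\label{norm}
Let $1\le p<\infty$.

\textup{(i)} For $U\in X^p$,
\[
C_p^{-1}\|U\|_{X^p}^p\le\int s^p\,d\mu_U(s)\le C_p\|U\|_{X^p}^p .
\]

\textup{(ii)} If a sequence $U_j\in\Sm$ converges in $X^p$, then
\begin{equation}\label{tight}
\lim_{\kappa\to\infty}\sup_j\int_{s>\kappa}s^p\,d\mu_{U_j}(s)=0 .
\end{equation}

\textup{(iii)} If a sequence $U_j\in\Sm$ satisfies \eqref{tight}, then
\[
\lim_{\kappa\to\infty}\sup_j\|U_j-\kappa B_\kappa(U_j)\|_{X^{\min(p,2)}}=0 .
\]
If also $B_\kappa(U_j)$ converges in $H^2_{n\times n}$ for each $\kappa>0$, then $U_j$ converges in $X^p$.
\end{theorem}

Parts (ii) and (iii), applied to smooth approximations of $U$, give
\begin{equation}\label{recover}
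U=\lim_{\kappa\to\infty}\kappa B_\kappa(U)\quad\text{in }X^1,\qquad U\in X^1.
\end{equation}

\subsection{Regular solutions and the isometry $\Omega$}

For $t\in\R$ and $U\in X^1$, consider, as in \cite{GP23,GLM}, the isometry
\[
\Omega=e^{itL}Se^{-it\tL}.
\]
Since $\ker\Omega^*=e^{itL}\C^n$, the formula
\[
\V_{t,U}(z^k\xi)=\Omega^ke^{itL}\xi,\qquad k\ge0,\ \xi\in\C^n,
\]
defines an isometry of $\HH$ onto the pure part in the Wold decomposition of $\Omega$. This subspace reduces $\Omega$. Strong resolvent convergence implies strong convergence of the unitary groups, locally uniformly in time. Hence $\V_{t,U}$ is strongly continuous in $(t,U)\in\R\times X^1$.

The next lemma is a form of the explicit formula of \cite{GG15,Sun}.

\begin{lemma}[Proof in Appendix \ref{app}]\label{regular}
Let $U\in\Sm$ and $U(t)=\W(t)U$. Then $W(t)=\V_{t,U}^*$ is unitary, $\partial_tW=-iT_{U(t)U(t)^*}W$, and
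\[
U(t)=WU,\quad L_{U(t)}=WL_UW^*,\quad L_{S^*U(t)}=WL_{S^*U}W^*,\quad \mu_{U(t)}=\mu_U .
\]
Consequently,
\begin{equation}\label{explicit}
B_\kappa(\W(t)U)=\V_{t,U}^*B_\kappa(U).
\end{equation}
\end{lemma}

\begin{theorem}[Proof in Section \ref{secwold}]\label{pure}
For all $U\in X^1$, $t\in\R$ and $\kappa>0$, the columns of $B_\kappa(U)$ belong to $\Ran\V_{t,U}$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Proof of Theorem \ref{main}(i) and (ii)}

Let $t_j\to t$, and let $U_j\in\Sm$ tend to $U$ in $X^p$. Fix $\kappa$ and write $\V_j=\V_{t_j,U_j}$, $\V=\V_{t,U}$. Since $\V_j$ is unitary, \eqref{explicit} gives
\[
\|B_\kappa(\W(t_j)U_j)-\V^*B_\kappa(U)\|_2=\|B_\kappa(U_j)-\V_j\V^*B_\kappa(U)\|_2 .
\]
The right side tends to $\|(I-\V\V^*)B_\kappa(U)\|_2$, which is zero by Theorem \ref{pure}. By Theorem \ref{norm}(ii) and the conservation of $\mu$, the sequence $\W(t_j)U_j$ satisfies \eqref{tight}. By Theorem \ref{norm}(iii), it converges in $X^p$.

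Thus the flow sends every sequence in $\R\times\Sm$ that converges in $\R\times X^p$ to a convergent sequence. It therefore has a unique continuous extension. The extensions are consistent because $X^p$ embeds continuously in $X^1$. The group law, formula \eqref{explicit}, and the conservation of $\mu_U$, of the mass on $X^2$ and of the energy on $X^4$ all persist by continuity. The two-sided bound now follows from Theorem \ref{norm}(i). \qed

\subsection{Proof of Theorem \ref{main}(iii)}

If $U_0\in H^3_{n\times n}$, then $\W(t)U_0$ is a limit in $H^3_{n\times n}$ of smooth solutions, locally uniformly in $t$. So it is a weak solution. Conversely, let $U(t)$ be any weak solution. From now on $L,\tL,T,R_\kappa,B_\kappa$ refer to $U(t)$.

\medskip\noindent\emph{Step 1: the Lax equations.}
By \eqref{form} and dominated convergence, $\mathfrak d$ is continuous when its first argument converges in $X^1$ and the other two converge in $L^2$ with bounded supremum norms. Hence, by Theorem \ref{ext}, the resolvent identity
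\[
\langle(G_\kappa(V_1)-G_\kappa(V_2))f,g\rangle
=-\frac i\kappa\,\mathfrak d\big(V_1-V_2;G_\kappa(V_2)f,G_{-\kappa}(V_1)g\big)
\]
for polynomials $f,g$ extends from $V_1,V_2\in\Sm$ to $V_1,V_2\in X^1$. It follows that $\langle G_\kappa(U(t))f,g\rangle$ is locally absolutely continuous. Its derivative is almost everywhere $Q(U(t))$, where
\[
Q(V)=-\frac i\kappa\,\mathfrak d\big(-i\PP(VV^*V);G_\kappa(V)f,G_{-\kappa}(V)g\big).
\]
The function $Q$ is continuous on $H^3_{n\times n}$. For $V\in\Sm$ it can be evaluated by differentiating along the smooth solution through $V$. For the two upper blocks of $G_\kappa$, Lemma \ref{regular} gives
\begin{equation}\label{weaklax}
\begin{aligned}
\partial_t\langle R_\kappa f,g\rangle&=i\int_\T(R_\kappa g)^*UU^*f-i\int_\T g^*UU^*R_\kappa f,\\
\partial_t\langle B_\kappa\xi,g\rangle&=-i\int_\T g^*UU^*B_\kappa\xi ,
\end{aligned}
\end{equation}
where now $f,g\in\HH$ are polynomials and $\xi\in\C^n$. By \eqref{sup} the right sides are also continuous on $H^3_{n\times n}$. So \eqref{weaklax} holds for our weak solution. The same argument, applied to $G_\kappa(S^*U(t))$, gives the first equation with $\tR_\kappa$ in place of $R_\kappa$.

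The operator $T$ maps $H^6_{n\times1}$ to $H^{6/5}_{n\times1}$ with norm $O(\|U(t)\|_3^2)$. On both spaces, $R_\kappa$ is uniformly bounded and strongly continuous in $t$. By density, therefore,
\begin{equation}\label{intlax}
\big(R_\kappa(t)-R_\kappa(t')\big)f=i\int_{t'}^t(R_\kappa T-TR_\kappa)f\,d\tau\quad\text{in }H^{6/5}_{n\times1}
\end{equation}
for all $f\in H^6_{n\times1}$, and likewise for $\tR_\kappa$.

\medskip\noindent\emph{Step 2: a product rule.}
Let $\mathcal A$ consist of the functions $f\in C(\mathcal I;H^6_{n\times1})$ that are locally absolutely continuous in $H^{6/5}_{n\times1}$. Put $\nabla f=\partial_tf+iTf$. By \eqref{weaklax}, $B_\kappa\xi\in\mathcal A$ and $\nabla B_\kappa\xi=0$. For $f\in\mathcal A$, write the increment of $R_\kappa f$ as
\[
R_\kappa(t)\big(f(t)-f(t')\big)+\big(R_\kappa(t)-R_\kappa(t')\big)f(t').
\]
By \eqref{intlax}, $R_\kappa f\in\mathcal A$. At each point of differentiability of $f$ that is a Lebesgue point of $t\mapsto UU^*\in L^{3/2}_{n\times n}$, we obtain $\nabla R_\kappa f=R_\kappa\nabla f$. The same holds for $\tR_\kappa$.

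Let $\mathcal E$ be the linear span of the functions $x\mapsto(x+\kappa^2)^{-1}$, $\kappa>0$. We have shown that for $\psi\in\mathcal E$ the operators $\psi(L)$ and $\psi(\tL)$ preserve $\mathcal A$ and commute with $\nabla$. Also $S^*$ preserves $\mathcal A$, and
\[
\nabla S^*f=S^*\nabla f+i(TS^*-S^*T)f,\qquad \partial_t\one^\dagger f=\one^\dagger\nabla f-i\one^\dagger Tf .
\]
For $\psi,\chi\in\mathcal E$ and any symbol in $H^3_{n\times n}$, we have on $H^6_{n\times1}$
\begin{align*}
\one^\dagger T\psi(L)&=\one^\dagger(x\psi)(L),\\
\chi(\tL)(TS^*-S^*T)\psi(L)&=(x\chi)(\tL)S^*\psi(L)-\chi(\tL)S^*(x\psi)(L).
\end{align*}
Indeed, these identities follow from \eqref{alg} for smooth symbols. They extend by the continuity in Theorem \ref{fact}, since $x\psi,x\chi\in\C+\mathcal E$.

\medskip\noindent\emph{Step 3: integration.}
Fix $k\ge0$ and $\kappa>0$. For bounded continuous $\psi_0,\dots,\psi_{2k}$ put
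\[
F_t(\psi_0,\dots,\psi_{2k})=\one^\dagger\psi_0(L)\,\big[\psi_1(\tL)S^*\psi_2(L)\big]\cdots\big[\psi_{2k-1}(\tL)S^*\psi_{2k}(L)\big]B_\kappa .
\]
This matrix is continuous in $t$, and its norm is at most $\prod_j\sup|\psi_j|$. For $\psi_j\in\mathcal E$, Step 2 gives
\begin{equation}\label{linear}
\partial_tF_t(\psi_0,\dots,\psi_{2k})=-i\sum_{j=0}^{2k}(-1)^jF_t(\psi_0,\dots,x\psi_j,\dots,\psi_{2k}).
\end{equation}
By the Stone--Weierstrass theorem, $(1+x)\mathcal E$ is uniformly dense in $C[0,\infty]$. So the integrated form of \eqref{linear}, and then \eqref{linear} itself, holds for $\psi_j\in C_c[0,\infty)$.

Take $\varphi\in C_c[0,\infty)$ and $\psi_j^t(x)=\exp\big(i(-1)^j(t-t_1)x\big)\varphi(x)$. By \eqref{linear}, the $C^1$ function $t\mapsto F_t(\psi^t_0,\dots,\psi^t_{2k})$ is constant. Compare its values at $t_1$ and $t_0$, and let $0\le\varphi\uparrow1$. With $\tau=t_1-t_0$, we obtain
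\[
\one^\dagger S^{*k}B_\kappa(U(t_1))=\one^\dagger e^{-i\tau L}\big(e^{i\tau\tL}S^*e^{-i\tau L}\big)^kB_\kappa(U(t_0)),
\]
where $L,\tL$ are taken at time $t_0$. The right side is the $k$-th Taylor coefficient of $\V^*_{\tau,U(t_0)}B_\kappa(U(t_0))$. By \eqref{explicit}, $B_\kappa(U(t_1))=B_\kappa(\W(\tau)U(t_0))$ for every $\kappa$, and \eqref{recover} finishes the proof. \qed

\subsection{Proof of Theorem \ref{main}(iv)}

We use the following result of G\'erard and Grellier, the case of constant Blaschke products in their inverse spectral theorem \cite[Theorem 2 of the arXiv version]{GG17}. Let $\alpha_j,\beta_j\in\C$ satisfy $|\alpha_1|>|\beta_1|>\dots>|\alpha_N|>|\beta_N|>0$. Then the matrix
\[
\mathcal C(z)=\Big(\frac{\alpha_j-z\beta_k}{|\alpha_j|^2-|\beta_k|^2}\Big)_{j,k=1}^N
\]
is invertible for $|z|\le1$. Let $u(z)$ be the sum of the entries of $\mathcal C(z)^{-1}$. The nonzero eigenvalues of $L_u$ and $L_{S^*u}$ are simple and equal $|\alpha_j|^2$ and $|\beta_j|^2$, so that $\|u\|_2^2=\sum(|\alpha_j|^2-|\beta_j|^2)$. The function $\W(t)u$ is obtained by replacing each parameter $\gamma$ with $\gamma e^{it|\gamma|^2}$. Call these functions $u$ \emph{generic}. They are dense in the analytic Sobolev space of order $1/2$ \cite{GG12,GG17}, and hence in $H^1$.

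First take $N=1$, $\alpha_1=(1-r^2)^{-1}$ and $\beta_1=r\alpha_1$. Then $u=(1-rz)^{-1}$ converges in $H^q$ as $r\uparrow1$, for every $q<1$. But $(\W(t)u)(0)=\exp(-it(1-r^2)^{-2})$ has no limit. This proves the second assertion.

For the first, fix a generic $v$. Given a small $\delta>0$, let $\Lambda$ be the least number with
\[
\Lambda\ge\delta^{-1}|\log\delta|^{-1/2},\qquad 2\delta\Lambda^2t\in\pi+2\pi\mathbb Z .
\]
Then $\Lambda\delta\sim|\log\delta|^{-1/2}$ as $\delta\to0$. Define $u_\delta$ by placing
\[
\alpha_1=2\Lambda,\quad\beta_1=(2-\delta)\Lambda,\quad\alpha_2=-\Lambda,\quad\beta_2=-(1-\delta)\Lambda
\]
in front of the parameters of $v$.

Let $\tau\in\{0,t\}$ and $z\in\T$; implied constants may depend on $v$ and $t$. The matrix $\mathcal C(z)$ of $\W(\tau)u_\delta$ has that of $\W(\tau)v$ as its lower right block. All its other entries are $O(\Lambda^{-1})$, except for the first two diagonal ones. Write the Schur complement of the lower right block as $\Lambda^{-1}E$. From
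\[
\frac{\rho-\sigma\zeta}{\rho^2-\sigma^2}=\frac{1-\zeta}{2(\rho-\sigma)}+\frac{1+\zeta}{2(\rho+\sigma)}
\]
we find $E_{12},E_{21}=O(1)$ and
\[
E_{jj}=(-1)^{j-1}e^{i\tau|\alpha_j|^2}\frac{1-\zeta_j}{2\delta}+O(1),\qquad
\zeta_j=ze^{-i\tau(|\alpha_j|^2-|\beta_j|^2)} .
\]
Block inversion gives $\W(\tau)u_\delta-\W(\tau)v=\Lambda\,\ell_1^{\mathsf T}E^{-1}\ell_2$, where both vectors $\ell_i$ equal $(1,1)^{\mathsf T}+O(\Lambda^{-1})$. Thus
\begin{equation}\label{twosol}
\W(\tau)u_\delta-\W(\tau)v=\Lambda\,\frac{(1+O(\Lambda^{-1}))E_{11}+(1+O(\Lambda^{-1}))E_{22}+O(1)}{E_{11}E_{22}+O(1)} .
\end{equation}

At $\tau=0$ the leading terms of $E_{11}$ and $E_{22}$ cancel. For a large constant $A$ and $|1-z|\ge A\delta$, we get
\[
|u_\delta-v|=O\big(\Lambda\delta^2|1-z|^{-2}+\delta|1-z|^{-1}\big).
\]
On the remaining arc we use the Cauchy--Schwarz inequality and $\|u_\delta\|_2^2\le\|v\|_2^2+6\Lambda^2\delta$. Altogether,
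\[
\|u_\delta-v\|_1=O(\Lambda\delta+\delta^{1/2})\to0 .
\]

At $\tau=t$ we have $\zeta_2=-\zeta_1$. Where $A\delta\le|1-\zeta_1|\le1/2$, the numerator in \eqref{twosol} has modulus at least $1/(4\delta)$ for small $\delta$, and the denominator is $O(|1-\zeta_1|\delta^{-2})$. Hence, for some $c>0$,
\[
\|\W(t)u_\delta-\W(t)v\|_1\ge c\Lambda\delta|\log\delta|\to\infty .
\]

By part (i) with $p=1$, the function $u\mapsto\sup_{r<1}\|(\W(t)u)(r\,\cdot)\|_1$ is lower semicontinuous on $H^1$. We have shown that it is unbounded on every ball. By Baire's theorem, it is infinite on a dense $G_\delta$ set. \qed

\section{Proof of the basic properties of the resolvent}\label{secres}

\subsection{Smooth symbols}

Let $U\in\Sm$. Replacing $U$ by $U/\kappa$, we may take $\kappa=1$ and omit it.

The operator $R-S\tR S^*-aa^\dagger$ annihilates $\one=(I+L)R\one$. It also annihilates the range of $(I+L)S$, because $S^*(I+L)S=I+\tL$. The value of $R\one$ at the origin is the invertible matrix $M$, so $\Ran(R\one)+\Ran S=\HH$. This proves the first identity in \eqref{disp}. The second is the Woodbury formula for the inverse of $I+L-UU^\dagger$, since
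\[
I-U^\dagger RU=\one^\dagger(I-\Gamma_U^*R\Gamma_U)\one=M'.
\]

Together they give $R-SRS^*=\Theta\Theta^\dagger$. For a polynomial $f$, iteration yields
\[
\langle Rf,f\rangle=\sum_{k\ge0}|\Theta^\dagger S^{*k}f|^2=\|\PP(\Theta^*f)\|_2^2 .
\]
Replace $f$ by $z^mf$ and let $m\to\infty$. As $I-R$ is compact, we get $\|f\|_2=\|\Theta^*f\|_2$ for all polynomials $f$. Hence all Fourier coefficients of $\Theta\Theta^*-I$ vanish, and \eqref{theta} follows.

Next,
\[
G=\begin{pmatrix}R&-i\Gamma_UR'\\-i\Gamma_U^*R&R'\end{pmatrix}.
\]
By symmetry, \eqref{sup} follows once we bound $Rf$ and $\Gamma_U^*Rf$ for a polynomial $f\in\HH$, say of degree $N$. We have $\PP(\Theta^*f)=\sum_{k=0}^Nh_kz^k$ with $|h_k|\le\|f\|_2$. Therefore
\[
Rf=\sum_{k=0}^NS^k\Theta h_k,\qquad\Gamma_U^*Rf=\sum_{k=0}^NS^{*k}(\Gamma_U^*\Theta)h_k .
\]
The relations $\Gamma_U^*R=R'\Gamma_U^*$ and $\Gamma_U^*R\Gamma_U=I-R'$ give $\Gamma_U^*\Theta=(\,b'\ \ {-S^*a'}\,)$. The functions $\Theta,a',b'$ are bounded by $1$, and $\|S^*g\|_\infty\le2\|g\|_\infty$. This proves \eqref{sup} for smooth symbols.

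\subsection{Proof of Theorems \ref{ext} and \ref{fact}}

Let $U,V\in\Sm$, let $f$ be a polynomial, and put $h=(G_\kappa(U)-G_\kappa(V))f$. Then
\[
(I+iD_U/\kappa)h=-\frac i\kappa D_{U-V}G_\kappa(V)f .
\]
Take the real part of the inner product with $h$. By \eqref{form} and \eqref{sup},
\begin{equation}\label{holder}
\|(G_\kappa(U)-G_\kappa(V))f\|_2^2\le4C_f^2|\kappa|^{-1}\|U-V\|_{X^1}.
\end{equation}
So the contractions $G_\kappa(U)$ extend to a strongly continuous function of $U\in X^1$, and \eqref{sup} and \eqref{holder} persist.

The first resolvent identity also persists, so the range of $G_\kappa(U)$ is independent of $\kappa$. Taking $V=0$ in \eqref{holder}, we see that $G_\kappa(U)\to I$ strongly as $\kappa\to\infty$. This range is therefore dense. By the Trotter--Kato theorem \cite[Theorem VIII.22]{RS}, $G_\kappa(U)=(I+iD_U/\kappa)^{-1}$ for a self-adjoint operator $D_U$. The block diagonal form of $(I+D_U^2)^{-1}=\frac12(G_1+G_{-1})$ passes to the limit. This proves Theorem \ref{ext}.

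If $U_j\to U$ in $X^1$, then $\Theta_\kappa(U_j)\to\Theta_\kappa(U)$ in $L^2$. Hence \eqref{disp} and $\Theta_\kappa\Theta_\kappa^*=I$ extend to $X^1$. The convergence is then bounded, so the operators of multiplication by $\Theta_\kappa(U_j)$ and $\Theta_\kappa(U_j)^*$ converge strongly on $L^q$ for $q<\infty$. The rest of Theorem \ref{fact} follows. \qed

\section{Wold decomposition and the pure part of $\Omega$}\label{secwold}

Fix $U\in X^1$ and $t\in\R$, and write $\V=\V_{t,U}$. Conjugating the first identity in \eqref{disp} by $e^{itL}$ and using the second, we get
\[
R_\kappa-\Omega R_\kappa\Omega^*=Z_\kappa Z_\kappa^\dagger,\qquad
Z_\kappa=\begin{pmatrix}e^{itL}a_\kappa&\Omega b_\kappa\end{pmatrix},\qquad
\|Z_\kappa\|_2^2=\|\Theta_\kappa\|_2^2=n .
\]
Let $\xi\in\C^n$ be a unit vector and put $e_k=\V(z^k\xi)$. These vectors are orthonormal, $\Omega e_k=e_{k+1}$, and $\Omega^*e_0=0$. Hence
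\begin{equation}\label{mono}
\langle R_\kappa e_k,e_k\rangle=\sum_{j=0}^k|Z_\kappa^\dagger e_j|^2 .
\end{equation}

\begin{lemma}\label{limit}
For every $\kappa>0$, $\langle R_\kappa e_k,e_k\rangle\to1$ as $k\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pure}]
Let $k\to\infty$ in \eqref{mono}, and sum over $\xi$ in an orthonormal basis of $\C^n$. By Lemma \ref{limit}, $\|\V^*Z_\kappa\|_2^2=n=\|Z_\kappa\|_2^2$. So the columns of $Z_\kappa$ lie in $\Ran\V$. This subspace is invariant under $\Omega^*$. It therefore contains the columns of $b_\kappa$, and hence those of $B_\kappa$.
\end{proof}

To prove Lemma \ref{limit} we compare $\Omega$ with $S$. Write $R=R_1$ and $\tR=\tR_1$.

\begin{lemma}\label{trace}
Let $Y=R^2e^{-itL}$. Then $K=Y\Omega-SY$ is trace class.
\end{lemma}

\begin{proof}
By \eqref{disp}, $\tR-R$ and $RS-S\tR$ have finite rank. Differentiating $\tR e^{-i\tau\tL}e^{-i(t-\tau)L}R$ in $\tau$ gives
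\[
\tR\big(e^{-it\tL}-e^{-itL}\big)R=i\int_0^te^{-i\tau\tL}(\tR-R)e^{-i(t-\tau)L}\,d\tau ,
\]
which is trace class. Thus, modulo the trace class,
\[
Y\Omega=R^2Se^{-it\tL}\equiv S\tR e^{-it\tL}\tR\equiv S\tR e^{-it\tL}R\equiv S\tR e^{-itL}R\equiv SY.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
The first part is a discrete form of the argument in \cite{Pearson}. Put $y_j=Ye_j$, so that $y_{j+1}=Sy_j+Ke_j$. Let $P_l$ be the projection onto the closed span of $\{e_j:j\ge l\}$, and let $\varepsilon_l$ be the trace norm of $KP_l$. By Lemma \ref{trace}, $\varepsilon_l\to0$.

For $m\ge0$, the numbers $c_m(j)=\langle y_{j+m},S^my_j\rangle$ satisfy
\[
c_m(j+1)-c_m(j)=\langle Ke_{j+m},S^{m+1}Ye_j\rangle+\langle Ye_{j+m+1},S^mKe_j\rangle .
\]
For orthonormal sequences $f_j,g_j$, the sum $\sum|\langle Af_j,g_j\rangle|$ is at most the trace norm of $A$. Since $\|Y\|\le1$, the total variation of $c_m$ on $j\ge l$ is at most $2\varepsilon_l$. The total variation of
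\[
\|y_{j+m}-S^my_j\|_2^2=c_0(j+m)+c_0(j)-2\operatorname{Re}c_m(j)
\]
on $j\ge l$ is therefore at most $8\varepsilon_l$. For fixed $m$ this quantity tends to zero as $j\to\infty$, because $Ke_j\to0$. Consequently,
\[
\|y_{l+m}-S^my_l\|_2^2\le8\varepsilon_l\qquad\text{for all }l,m\ge0 .
\]
By \eqref{theta}, $(I-R)S^my_l=\Theta_1(I-\PP)(z^m\Theta_1^*y_l)\to0$ as $m\to\infty$. It follows that $(I-R)y_k\to0$.

Let $\rho_k$ be the spectral measure of $L$ for the vector $e_k$. We have just shown that $\int x^2(1+x)^{-6}\,d\rho_k\to0$. The probability measures $\rho_k$ are also tight. Indeed, \eqref{mono} increases with $k$, so
\[
\rho_k([\kappa^2,\infty))\le2\langle(I-R_\kappa)e_k,e_k\rangle\le2\langle(I-R_\kappa)e_0,e_0\rangle,
\]
and the right side tends to zero as $\kappa\to\infty$. Hence $\rho_k$ converges weakly to the point mass at $0$, which proves the lemma.
\end{proof}

\section{Proof of the spectral description of the norm}\label{secnorm}

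We prove Theorem \ref{norm}. It suffices to prove part (i) for $U\in\Sm$. The general case then follows from part (ii) and the weak continuity of $\mu_U$.

\subsection{The upper bound and part (ii)}

\noindent\emph{The case $1\le p<2$.}
Let $U=\PP\Phi$ with $\Phi$ smooth, and let $w\ge\Phi\Phi^*$ be a bounded matrix function. Since $\Gamma_U^*f=\PP(\Phi^\#Jf)$, we have $L\le T_w$. The matrix Szeg\H{o} theorem \cite{WM} states that, for a bounded matrix function $\omega\ge I$,
\[
-\log\det(\one^\dagger T_\omega^{-1}\one)=\int_\T\log\det\omega .
\]
Take $\omega=I+w/\kappa^2$, so that $M_\kappa\ge\one^\dagger T_\omega^{-1}\one$. Then
\begin{equation}\label{szego}
\int\frac{s^2\,d\nu_U}{s^2+\kappa^2}=\tr(I-M_\kappa)\le-\log\det M_\kappa\le\int_\T\tr\log(I+w/\kappa^2).
\end{equation}
Choosing $w=\Phi\Phi^*$ and integrating against $\kappa^{p-1}d\kappa$ over $(0,\infty)$, we obtain
\[
\int s^p\,d\nu_U\le\frac2p\|\Phi\|_p^p .
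\]
For $p>1$ take $\Phi=U$. For $p=1$ take the infimum over smooth $\Phi$. It equals $\|U\|_{X^1}$, since trigonometric polynomials are dense in the kernel of $\PP$ in $L^1_{n\times n}$. The same bound holds for $U^\#$.

Now let $U_j\in\Sm$ converge in $X^p$, and let $\varepsilon>0$. For a large $j_0$ we can write $U_j=U_{\min(j,j_0)}+\PP\Psi_j$, with $\Psi_j$ smooth and $\|\Psi_j\|_p\le\varepsilon$. Put $A=\max_{j\le j_0}\|U_j\|_\infty$. Use \eqref{szego} with $w=2A^2I+2\Psi_j\Psi_j^*$, and integrate over $(\kappa_0,\infty)$ only. This gives
\[
\int_{s>\kappa_0}s^p\,d\nu_{U_j}\le C_p\big(nA^2\kappa_0^{p-2}+\varepsilon^p\big).
\]
The same holds for $U_j^\#$, and \eqref{tight} follows.

\medskip\noindent\emph{The case $p\ge2$.}
Write $p/2=k+\theta$, with $k\ge1$ an integer and $0\le\theta<1$. The operator $D=D_U$ is the Hankel operator with symbol $\left(\begin{smallmatrix}0&U\\U^\#&0\end{smallmatrix}\right)$. Let $F(U)=D^k\one$, where $\one$ now has size $2n$. Then
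\[
\int s^p\,d\mu_U=\big\||D|^\theta F(U)\big\|_2^2 .
\]
By H\"older's inequality and the boundedness of $\PP$, we have $\|F(U)\|_{p/k}\le C_p\|U\|_p^k$. By multilinearity, $F$ is Lipschitz on bounded sets for these norms. We claim that for every smooth analytic matrix function $F$,
\begin{equation}\label{interp}
\big\||D|^\theta F\big\|_2\le C_p\|U\|_p^\theta\|F\|_{p/k}.
\end{equation}
This is trivial for $\theta=0$. Otherwise $p>2$, and we define $r\in(2,\infty)$ by $1/r=1/2-1/p$. Consider $|D|^\zeta\PP$, with $|D|^\zeta=0$ on $\ker D$. It is a contraction on $L^2$ for $\operatorname{Re}\zeta=0$. It maps $L^r$ to $L^2$ with norm at most $C_p\|U\|_p$ for $\operatorname{Re}\zeta=1$. Since $(1-\theta)/2+\theta/r=k/p$, Stein interpolation gives \eqref{interp}. The upper bound follows.

If $U_j$ converges in $X^p$, then $F(U_j)$ converges in $L^{p/k}$. As before, $F(U_j)=F_j^0+F_j^1$ with smooth analytic terms, $\|F_j^0\|_\infty\le A$ and $\|F_j^1\|_{p/k}\le\varepsilon$. The spectral theorem and \eqref{interp} give
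\[
\Big(\int_{s>\kappa}s^p\,d\mu_{U_j}\Big)^{1/2}\le\kappa^{\theta-1}\|D_{U_j}F_j^0\|_2+C_p\varepsilon\|U_j\|_p^\theta .
\]
Since $\|D_{U_j}F_j^0\|_2\le2A\|U_j\|_2$, this proves \eqref{tight}.

\subsection{The lower bound and part (iii)}

For $\gamma>0$ put
\[
N_\gamma(U,\kappa)=\int s^p\min(1,s/\kappa)^\gamma\,d\mu_U .
\]
Condition \eqref{tight} implies that $\sup_jN_\gamma(U_j,\kappa)\to0$ as $\kappa\to\infty$.

Let $\mathfrak m(\Phi,\sigma)$ be the integral over $\T$ of the number of singular values of $\Phi(z)$ that exceed $\sigma$. We use Chebyshev's inequality and the standard relations
\[
\|\Phi\|_p^p=p\int_0^\infty\sigma^{p-1}\mathfrak m(\Phi,\sigma)\,d\sigma,\qquad
\mathfrak m(\Phi+\Psi,\sigma+\sigma')\le\mathfrak m(\Phi,\sigma)+\mathfrak m(\Psi,\sigma').
\]

\medskip\noindent\emph{The case $1\le p<2$.}
Put $d(\kappa)=\int s^2(s^2+\kappa^2)^{-1}d\mu_U$, and let $\Theta_\infty=(\,I\ \ 0\,)$. Since $a_\kappa(0)=M_\kappa^{1/2}$,
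\[
\|\Theta_\kappa-\Theta_\infty\|_2^2=2\tr(I-M_\kappa^{1/2})\le2d(\kappa).
\]
Since $U=\Gamma_U\one$, we also have
\begin{equation}\label{spec}
\|\psi(L)U\|_2^2=\int s^2|\psi(s^2)|^2\,d\nu_{U^\#}
\end{equation}
for continuous $\psi$. In particular, $\|R_{2\kappa}U\|_2^2\le4\kappa^2d(\kappa)$.

Now $R_{2\kappa}-R_\kappa=\frac34(I-R_\kappa)R_{2\kappa}$. By \eqref{theta}, the analytic function $(I-R_\kappa)f$ equals $\Theta_\kappa(I-\PP)(\Theta_\kappa^*f)$. As $\Theta_\infty$ is constant, it follows that
\[
(R_{2\kappa}-R_\kappa)U=\PP\Phi_\kappa,\qquad
\Phi_\kappa=\tfrac34(\Theta_\kappa-\Theta_\infty)(I-\PP)(\Theta_\kappa^*R_{2\kappa}U).
\]
The preceding bounds give
\[
\|\Phi_\kappa\|_1\le3\kappa\,d(\kappa),\qquad\|\Phi_\kappa\|_2\le3\kappa\,d(\kappa)^{1/2}.
\]

Let $\kappa_j=2^j\kappa$ and $\Phi=\sum_{j\ge0}\Phi_{\kappa_j}$. The series converges in $L^1$ because $d(\kappa)\le2\kappa^{-2}\|U\|_2^2$, and $\PP\Phi=U-R_\kappa U$. Put $\eta_j=\kappa_j^pd(\kappa_j)$ for $j\ge0$ and $\eta_j=0$ for $j<0$. We claim that $\|\Phi\|_p^p\le C_p\sum\eta_j$. For $p=1$ this is the triangle inequality. For $1<p<2$, split the series at $l\in\mathbb Z$ to get
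\[
\kappa_l^p\,\mathfrak m(\Phi,2\kappa_l)\le3\sum_{j\ge l}2^{(l-j)(p-1)}\eta_j
+9\Big(\sum_{j<l}2^{(j-l)(1-p/2)}\eta_j^{1/2}\Big)^2 .
\]
Summing over $l$ and using Young's inequality proves the claim. Finally, summing geometric series gives $\sum\eta_j\le C_pN_{2-p}(U,\kappa)$. Therefore
\begin{equation}\label{tail}
\|U-\kappa B_\kappa\|_{X^p}^p\le C_pN_{2-p}(U,\kappa).
\end{equation}
Since $\|\kappa B_\kappa\|_\infty\le\kappa$, letting $\kappa\to0$ gives the lower bound in (i).

Under \eqref{tight}, estimate \eqref{tail} shows that $\kappa B_\kappa(U_j)$ approximates $U_j$ in $X^p$, uniformly in $j$. If each sequence $B_\kappa(U_j)$ converges in $H^2_{n\times n}\subset X^p$, then $U_j$ is Cauchy in $X^p$. This proves (iii).

\medskip\noindent\emph{The case $p=2$.}
Here $\int s^2d\mu_U=2\|U\|_2^2$, and $\|U-\kappa B_\kappa\|_2^2\le N_4(U,\kappa)$ by \eqref{spec}. Part (iii) follows as before.

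\medskip\noindent\emph{The case $p>2$.}
Choose an integer $m$ with $\gamma=4m+2-p>0$. By partial fractions, there are constants $c_l$, depending only on $m$, such that
\[
U=\sum_{l=1}^mc_lR_{l\kappa}U+\prod_{l=1}^m(I-R_{l\kappa})\,U .
\]
Since $\|R_{l\kappa}U\|_\infty\le l\kappa$, the first term has supremum norm at most $A_p\kappa$, with $A_p$ depending only on $p$. Estimating the second by \eqref{spec}, we get
\[
\mathfrak m\big(U,(A_p+1)\kappa\big)\le\kappa^{-2}\int s^2\min(1,s/\kappa)^{4m}\,d\mu_U .
\]
Integration yields
\[
\int_{\kappa_0}^\infty\kappa^{p-1}\mathfrak m\big(U,(A_p+1)\kappa\big)\,d\kappa\le C_pN_\gamma(U,\kappa_0).
\]
Letting $\kappa_0\to0$ gives the lower bound in (i).

Under \eqref{tight}, the same estimate shows that the functions $\tr(U_j^*U_j)^{p/2}$ are uniformly integrable. Condition \eqref{tight} also holds with exponent $2$. So the case $p=2$ gives the first assertion of (iii) and, under the additional hypothesis, the convergence of $U_j$ in $H^2_{n\times n}$. Vitali's theorem gives convergence in $H^p_{n\times n}$. \qed

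\appendix
\section{Proof of Lemma \ref{regular}}\label{app}

Along a smooth solution, the Lax equations of \cite[Theorem 1.3]{Sun} read
\[
\partial_tL=i[L,T],\qquad\partial_t\tL=i[\tL,T].
\]
Let $W(t)$ be the unitary solution of $\partial_tW=-iTW$, $W(0)=I$. Then $L(t)=WL(0)W^*$ and $\tL(t)=W\tL(0)W^*$. Equation \eqref{eq} says that $\partial_tU=-iTU$, so $U(t)=WU(0)$. By \eqref{alg},
\[
\partial_t(W^*\one)=iL(0)W^*\one,\qquad
\partial_t(W^*SW)=iL(0)\,W^*SW-iW^*SW\,\tL(0).
\]
Hence $W^*\one=e^{itL(0)}\one$ and $W^*SW=\Omega$. It follows that $W^*(z^k\xi)=\Omega^ke^{itL(0)}\xi$, that is, $W^*=\V_{t,U}$. It also follows that
\[
\one^\dagger\varphi(L(t))\one=(W^*\one)^\dagger\varphi(L(0))W^*\one=\one^\dagger\varphi(L(0))\one ,
\]
so $\nu_U$ is conserved. Since $t\mapsto U(-t)^\#$ also solves \eqref{eq}, $\nu_{U^\#}$ is conserved too. Finally, \eqref{explicit} follows from $\kappa B_\kappa=R_\kappa U$. \qed

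\end{document}
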